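\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\D}{\mathrm D}
\newcommand{\N}{\mathrm N}
\newcommand{\tr}{\mathbin{\triangleright}}
\newcommand{\oR}{\overline R}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bi}{\mathbf 1}
\newcommand{\be}{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title[Splitting Yang--Baxter homology]{Splitting the homology of set-theoretic solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

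\begin{abstract}
Lebed and Vendramin split the homology of a set-theoretic solution to the Yang--Baxter equation into a degenerate and a normalized part under three hypotheses: the solution is left non-degenerate, it is weakly compatible with the first Reidemeister move, and one coefficient module is solid. We remove the second hypothesis, and compute the degenerate part for every left non-degenerate solution by a twisted K\"unneth formula. For involutive and for idempotent solutions we remove all three hypotheses. In general, neither the first nor the third can be dropped. In particular, we construct a finite invertible solution whose homology with trivial coefficients does not split, even rationally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{braided set} is a set $X$ with a map $\sigma\colon X^2\to X^2$, written $\sigma(a,b)=({}^ab,a^b)$, which solves the \emph{Yang--Baxter equation} (=YBE)
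\[
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\colon X^3\to X^3.
\]
Here $\sigma_i$ is $\sigma$ applied in positions $i,i+1$. The \emph{braiding} $\sigma$ need not be invertible. It is \emph{left non-degenerate} (=LND) if all the maps $a\mapsto a^b$ are bijective. Groups, shelves, cycle sets and biracks all give LND braided sets.

The homology of braided sets was introduced by Carter--Elhamdadi--Saito \cite{CES} and developed by Lebed \cite{L1}. It extends the rack homology of Fenn--Rourke--Sanderson \cite{FRS}. The tuples fixed by some $\sigma_i$ span the \emph{degenerate} subcomplex. The quotient is the \emph{normalized} complex, which for quandles is the complex used in knot theory \cite{CJKLS}. Litherland and Nelson \cite{LN} proved that the degenerate subcomplex of a quandle is a direct summand. Przytycki and Putyra \cite{PP} computed this summand for spindles by a K\"unneth formula. Lebed and Vendramin \cite[Theorem 8.2]{LV} extended the splitting to braided sets with coefficients in a right module $M$ and a left module $N$, assuming that
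\begin{itemize}
\item $X$ is LND;
\item $X$ is \emph{weakly RI-compatible}: every $a\in X$ is the second entry of a pair fixed by $\sigma$;
\item $M$ is \emph{solid}: the elements of $X$ act on it bijectively.
\end{itemize}
Cyclic racks were treated by Przytycki--Vojt\v{e}chovsk\'y--Yang \cite{PVY}. Wang and Yang \cite[Section 2]{WY} considered the degenerate subcomplex of an arbitrary invertible braiding, and asked whether the homology splits.

Our main result is that the splitting holds for all LND braided sets with $M$ solid, without any RI-compatibility (Theorem~\ref{T:Main}). It comes with a formula for the whole complex:
\[
C(M,X,N)\;\cong\;\bigoplus\nolimits_{r\geqslant0}U[1]^{\otimes r}\otimes_\lambda C^{\N}(M,X,N).
\]
Here $U$ is an explicit subcomplex of the normalized complex of the shelf associated to $X$, and $\otimes_\lambda$ is a twisted tensor product. The terms with $r\geqslant1$ form the degenerate part. To our knowledge, this part had not been determined even for general biquandles or cycle sets. The degeneracy maps used in \cite{LV} need not exist in our setting. We use instead a chain map which detects repetitions (Section~\ref{S:Bracket}), followed by a retraction obtained by homological algebra (Section~\ref{S:Splitting}).

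We then leave the LND class. For involutive and for idempotent braidings, the complex splits with arbitrary coefficients (Theorem~\ref{T:Inv}).

One might now expect the splitting to hold for all braided sets, or at least for the finite invertible ones. This is false. Without solidity it fails for the three-element dihedral quandle (Proposition~\ref{P:Solid}). Without left non-degeneracy it fails for a finite, invertible, weakly RI-compatible braided set with trivial coefficients (Theorem~\ref{T:Counter}). So the question of Wang and Yang has a negative answer in general, and exactly one of the three hypotheses above is superfluous.

\section{Braided homology}\label{S:Braided}

A \emph{right module} over $(X,\sigma)$ is a set $M$ with maps $m\mapsto ma$, $a\in X$, such that $(ma)b=(m\,{}^ab)\,a^b$. Left modules are defined symmetrically. The one-point module $\pt$ is called \emph{trivial}. For a right module $M$ and a left module $N$, put $C_k(M,X,N)=\Z[M\times X^k\times N]$. The face $d_i^l$ applies $\sigma_1\cdots\sigma_{i-1}$, then removes the first letter and lets it act on $M$. The face $d_i^r$ applies $\sigma_{k-1}\cdots\sigma_i$, then removes the last letter and lets it act on $N$. In both cases the removed letter is said to \emph{exit}. These faces form a pre-cubical structure \cite[Theorem 3.5]{LV}, so for $\alpha,\beta\in\Z$ one has a differential
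\[
\partial^{(\alpha,\beta)}=\sum\nolimits_{i=1}^k(-1)^{i-1}(\alpha d_i^l+\beta d_i^r).
\]
The usual differential is $\partial=\partial^{(1,-1)}$.

\begin{defn}
A tuple is \emph{degenerate} if it is fixed by some $\sigma_j$. The degenerate tuples span $C^{\D}$, and $C^{\N}=C/C^{\D}$. The complex $C$ \emph{splits} if $C^{\D}$ has a complementary subcomplex.
\end{defn}

If $\sigma_j$ fixes a tuple, then its faces of indices $j$ and $j+1$ cancel, and its other faces are degenerate by the YBE. So $C^{\D}$ is a subcomplex. Under the hypotheses of \cite[Theorem 8.2]{LV} it is the degenerate subcomplex considered there; see \cite[Corollary 8.3]{LV}. A splitting of $C$ induces splittings of homology and cohomology with values in any abelian group.

\begin{notation}
Tensor products follow the Koszul sign rule. For a complex $K$, we write $K[1]$ for $K$ with degrees raised by one and the same differential, and $T(K)=\bigoplus_{r\geqslant0}K^{\otimes r}$ for its tensor algebra.
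\end{notation}

\section{Associated shelves and the main theorem}\label{S:Shelves}

In Sections \ref{S:Shelves}--\ref{S:Splitting}, the braided set $(X,\sigma)$ is LND. Let $\lambda_b$ be the inverse of $a\mapsto a^b$, and define an operation $\tr$ on $X$ by
\begin{equation}\label{E:Shelf}
\sigma(\lambda_b(a),b)=(\lambda_a(a\tr b),a).
\end{equation}
This is the \emph{associated shelf} of $X$; our $a\tr b$ is $b\triangleleft_\sigma a$ in \cite{LV}. The \emph{guitar map} $J\colon X^k\to X^k$ sends $x$ to the word $y$ with $y_i=(\cdots(x_i^{x_{i+1}})\cdots)^{x_k}$. We need the following facts from \cite[Propositions 5.7 and 6.2, Theorem 7.1, Remark 7.3]{LV}.
\begin{enumerate}
\item One has $a\tr(b\tr c)=(a\tr b)\tr(a\tr c)$. The maps $\lambda_a$ belong to the group $\Pi=\operatorname{Aut}(X,\tr)$, and $\lambda_a\lambda_b=\lambda_{{}^ab}\lambda_{a^b}$.
\item The map $J$ is bijective, and $J\sigma_i=\sigma_i'J$, where $\sigma'(a,b)=(a\tr b,a)$.
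\item In the coordinates $y=J(x)$ on $C(\pt,X,N)$, the face $d_i^l$ deletes $y_i$, and
\[
d_i^r(y;n)=\bigl(\lambda_{y_i}(y_1,\dots,y_{i-1},y_i\tr y_{i+1},\dots,y_i\tr y_k);\,y_in\bigr),
\]
where $\Pi$ acts on words letter by letter.
\end{enumerate}
Let $E=\{a\in X: a\tr a=a\}$ be the set of idempotents. It is preserved by $\Pi$ and by the translations $a\tr-$. By (2), a tuple is degenerate if and only if $y_j=y_{j+1}\in E$ for some $j$. Weak RI-compatibility means $E=X$.

A \emph{shelf module} is a left module over $(X,\sigma')$, that is, a set $V$ with maps $v\mapsto a*v$ such that $a*(b*v)=(a\tr b)*(a*v)$. An example is $X$ with $*=\tr$. The corresponding complex $R(V)$ has basis $X^k\times V$ in degree $k$, and faces
\begin{align*}
d_i^0(y;v)&=(y_1,\dots,y_{i-1},y_{i+1},\dots,y_k;v),\\
d_i^1(y;v)&=(y_1,\dots,y_{i-1},y_i\tr y_{i+1},\dots,y_i\tr y_k;y_i*v).
\end{align*}
Put $\partial^\epsilon=\sum_i(-1)^{i-1}d_i^\epsilon$, so that $\partial^{(\alpha,\beta)}=\alpha\partial^0+\beta\partial^1$ and $\partial=\partial^0-\partial^1$. The normalized quotient of $R(V)$ is denoted by $\oR(V)$.

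\begin{defn}
Let $U$ be the subcomplex of $(\oR(\pt),\partial)$ spanned by the non-empty words whose last letter lies in $E$.
\end{defn}

This is a subcomplex because the last two faces $d_k^0$ and $d_k^1$ cancel. The group $\Pi$ acts on $U$, and hence diagonally on $T(U[1])$.

\begin{thm}\label{T:Main}
Let $(X,\sigma)$ be any left non-degenerate braided set, $M$ a solid right module, and $N$ a left module. There is an isomorphism of graded groups
\[
C(M,X,N)\xrightarrow{\ \sim\ }\bigoplus\nolimits_{r\geqslant0}U[1]^{\otimes r}\otimes C^{\N}(M,X,N)
\]
whose component $r=0$ is the quotient map, and which for all $\alpha,\beta\in\Z$ carries $\partial^{(\alpha,\beta)}$ to the twisted differential
\begin{equation}\label{E:Twisted}
u\otimes w\mapsto\alpha\,\partial u\otimes w+(-1)^{|u|}\sum_i(-1)^{i-1}\bigl(\alpha\,u\otimes d_i^lw+\beta\,\lambda_{y_i}(u)\otimes d_i^rw\bigr).
\end{equation}
Here $w=(m,x,n)$ and $y=J(x)$. In particular $C(M,X,N)$ splits, and $C^{\D}(M,X,N)$ is isomorphic to the sum of the terms with $r\geqslant1$.
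\end{thm}

The symbol $\otimes_\lambda$ in the Introduction refers to the differential \eqref{E:Twisted}. The proof occupies the next two sections. We work with $R(V)$, equivariantly with respect to $\Pi$, and return to $(X,\sigma)$ at the end.

\section{The bracket map}\label{S:Bracket}

Put $L=(\oR(X),\partial)$. We identify $U$ with a subcomplex of $L$ via
\[
(y_1,\dots,y_k)\mapsto(y_1,\dots,y_k;y_k).
\]
Elements of $L[1]$ are written in square brackets. We now construct a map from $R(V)$ to $T(L[1])\otimes\oR(V)$. It is modelled on James' combinatorial Hopf invariants \cite{James}, and is built from the classical cubical diagonal.

Let $\Lambda$ have basis $\bo,\bi$ in degree $0$ and $\be$ in degree $1$, with $\partial^0\be=\bo$ and $\partial^1\be=\bi$. It is a coalgebra, with
\[
\Delta\bo=\bo\otimes\bo,\qquad\Delta\bi=\bi\otimes\bi,\qquad\Delta\be=\be\otimes\bo+\bi\otimes\be,
\]
and counit $\varepsilon(\bo)=\varepsilon(\bi)=1$. Thus $\Lambda_k=\Lambda^{\otimes k}$ is a coalgebra too.

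The \emph{weighted} differential on a tensor product uses $\partial^{(\alpha,\beta)}$ on the last factor and $\alpha\partial$ on all the others. It sends $\Delta\be$ to $\alpha\,\bo\otimes\bo+\beta\,\bi\otimes\bi$. Therefore the iterated coproducts
\[
\Delta^{(m)}\colon(\Lambda_k,\partial^{(\alpha,\beta)})\to\Lambda_k^{\otimes m}
\]
are chain maps for the weighted differential.

Fix $w=(y_1,\dots,y_k;v)$. Let $\chi_w\colon\Lambda_k\to\oR(V)$ send a basis element $c=c_1\otimes\dots\otimes c_k$ to the corresponding face of $w$: the $j$th letter is kept if $c_j=\be$, and removed by $d^0$ or $d^1$ if $c_j=\bo$ or $\bi$. This map commutes with $\partial^0$ and $\partial^1$.

\begin{lem}\label{L:Swap}
Suppose that $y_j=y_{j+1}\in E$. Then $\chi_w(c)$ is unchanged when $c_j$ and $c_{j+1}$ are exchanged, and it vanishes if $c_j=c_{j+1}=\be$.
\end{lem}

\begin{proof}
Apply first the faces in all the other positions. The two letters remain equal, adjacent and idempotent. The resulting tuple is degenerate, and removing either of the two letters by the same $d^\epsilon$ gives the same result.
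\end{proof}

For $1\leqslant i\leqslant k$, define $b_i\colon\Lambda_k\to T(L[1])$ by
\[
b_i(c)=\begin{cases}
\bigl[\chi_{(y_1,\dots,y_{i-1};y_i)}(c_1\otimes\dots\otimes c_{i-1})\bigr]\,\varepsilon(c_{i+1})\cdots\varepsilon(c_k)&\text{if }c_i=\be,\\
\varepsilon(c)\,1&\text{otherwise.}
\end{cases}
\]
This is a chain map for $\partial$, since the contributions of $\bo$ and $\bi$ in position $i$ cancel. Multiplying the values of the $b_i$ in the tensor algebra, put
\[
\psi_w=(b_1\cdots b_k\otimes\chi_w)\,\Delta^{(k+1)}\colon\Lambda_k\to T(L[1])\otimes\oR(V).
\]

\begin{defn}
The \emph{bracket map} is the linear map $\psi$ on $R(V)$ given by $\psi(w)=\psi_w(\be^{\otimes k})$.
\end{defn}

\begin{pro}\label{P:Bracket}
\begin{enumerate}
\item The bracket map carries $\partial^{(\alpha,\beta)}$ to the weighted differential. Its component without brackets is the quotient map $R(V)\to\oR(V)$.
\item Let $\Theta$ be a direct sum of degree-preserving linear retractions
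\[
L[1]^{\otimes r}\otimes\oR(V)\to U[1]^{\otimes r}\otimes\oR(V),\qquad r\geqslant0.
\]
Then $\Theta\psi\colon R(V)\to T(U[1])\otimes\oR(V)$ is bijective.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Each $\psi_w$ is a composite of chain maps. Restrict it to the subcoalgebra $\Lambda_{k-1}$ on which $c_j$ is fixed at $\bo$ or $\bi$. There $b_j$ becomes the counit, while the other $b_i$ and $\chi_w$ become the maps attached to $d_j^0w$ or $d_j^1w$. So the restriction is $\psi_{d_j^0w}$ or $\psi_{d_j^1w}$, and $\psi$ is a chain map.

Let us expand $\psi(w)$. Index its factors by $1,\dots,k,\infty$. A term is given by a map
\[
f\colon\{1,\dots,k\}\to\{1,\dots,k,\infty\}.
\]
In the factor $i$, the coordinate $c_j$ is $\bi$, $\be$ or $\bo$ according as $i<f(j)$, $i=f(j)$ or $i>f(j)$. The sign is given by the parity of the number of pairs $j<j'$ with $f(j)>f(j')$. By the definition of the $b_i$, we need only keep those $f$ for which $f(j)\geqslant j$ for all $j$, and every finite value is a fixed point. There is then one bracket for each fixed point. The only such map without fixed points is $f\equiv\infty$, and it gives the class of $w$.

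(2) Suppose that $y_j=y_{j+1}\in E$. We claim that the terms for which $f(j)>j+1$ or $f(j+1)>j+1$ add up to zero. Those with $f(j)=f(j+1)$ vanish by Lemma~\ref{L:Swap}. We pair the others by $f\leftrightarrow\tau f\tau$, where $\tau$ is the transposition of $j$ and $j+1$.

For such an $f$, at most one of $j,j+1$ is a value. So the numbers of inversions of $f$ and $\tau f\tau$ differ by one. The factors $i<j$ of the two terms coincide, and the factors $i>j+1$ coincide by Lemma~\ref{L:Swap}. If neither $j$ nor $j+1$ is fixed, there is nothing more to compare. Otherwise one term has a bracket at $j$, and the other has a bracket at $j+1$, with the same $c_1,\dots,c_{j-1}$ and with $c_j=\bi$. These brackets are equal because $y_j\tr y_{j+1}=y_j$. This proves the claim.

The remaining terms are of two types:
\[
\text{(a) }\ f(j)=f(j+1)=j+1;\qquad\text{(b) }\ f(j)=j,\ f(j+1)=j+1.
\]
The pairing preserves conditions (a) and (b) at any pair of positions disjoint from $\{j,j+1\}$. So the cancellation can be performed successively at several disjoint pairs.

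Now read $w$ from left to right, cut it after the first two equal adjacent idempotents, and repeat with the rest. This gives a unique decomposition
\[
w=(u_1,a_1,a_1,\ \dots,\ u_r,a_r,a_r,\ u;v),
\]
where $a_s\in E$, and the words $(u_s,a_s)$ and $u$ are non-degenerate. Hence
\[
w\mapsto\widehat w=[u_1,a_1;a_1]\cdots[u_r,a_r;a_r]\otimes(u;v)
\]
is a degree-preserving bijection from the basis of $R(V)$ to that of $T(U[1])\otimes\oR(V)$. Let $i_s$ be the position at which the $s$th block ends.

After cancellation at these $r$ pairs, every term of $\psi(w)$ has at least $r$ brackets. Consider a term with exactly $r$ brackets. It is of type (a) at every pair, and its fixed points are $i_1,\dots,i_r$. All its brackets therefore lie in $U[1]$, and $\Theta$ fixes it. Since $f(j)\geqslant j$, its first $s$ brackets have total degree at most $i_s$. Equality holds for all $s$ only if $f$ sends the $s$th block to $i_s$ for each $s$, and the positions of $u$ to $\infty$. That term is $\widehat w$.

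Order the basis elements of the target first by decreasing number of brackets, and then lexicographically by the degrees of the brackets. We have shown that $\Theta\psi(w)$ equals $\widehat w$ plus strictly lower terms. In each degree this order has finitely many levels, so $\Theta\psi$ is bijective.
\end{proof}

\begin{rem}
Filtering by the position of the first repetition is the method of Przytycki and Putyra \cite{PP}.
\end{rem}

\section{A homology splitting}\label{S:Splitting}

It remains to find a $\Theta$ which is a $\Pi$-equivariant chain map. When $E=X$ this is easy: forgetting the coefficient, and killing degree $0$, retracts $L$ onto $U$. In general we start from a weaker statement.

\begin{lem}\label{L:Quasi}
There are a complex $W$ of $\Z\Pi$-modules and an equivariant chain map $q\colon L\to W$ whose restriction to $U$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $X'$ be the set of those $y\in X$ which some composite $s$ of translations $a\tr-$ sends into $E$. Since $s(a\tr y)=s(a)\tr s(y)$, the set $X'$ is a submodule of $X$. Its complement is a submodule by definition. Both are $\Pi$-stable, and
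\[
L=\oR(X')\oplus\oR(X\setminus X').
\]
By induction, any finite subset of $X'$ is sent into $E$ by a single composite $s$.

Make $X'\times\Z$ a shelf module by $a*(y,j)=(a\tr y,j+1)$. Consider the complexes $Y=\oR(X'\times\Z)$ and $Y_E=\oR(E\times\Z)$, with differential $\partial$. For $a\in X$ one has the standard homotopy (cf.\ \cite{EG})
\[
\partial(a,w)+(a,\partial w)=w-a\tr w,
\]
where $a$ acts on all the letters of $w$ and on its coefficient. So the translations act as the identity on the homology of $Y/Y_E$. On the other hand, every chain of $Y/Y_E$ is killed by some composite of translations. Thus $Y_E\to Y$ is a quasi-isomorphism.

Let $W$ and $W_E$ be $Y[1]$ and $Y_E[1]$ with the differential negated. Define $\iota\colon\oR(X')\to Y$ by $\iota(u;y)=(u;(y,0))$. Put $q=\iota\partial^1$ on $\oR(X')$, and $q=0$ on $\oR(X\setminus X')$. From $\partial^1\partial^1=0$ and $\partial^0\partial^1=-\partial^1\partial^0$ one gets
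\[
\partial\iota\partial^1=\iota\partial^0\partial^1=-\iota\partial^1\partial .
\]
So $q\colon L\to W$ is an equivariant chain map, and it sends $U$ into $W_E$. Next consider the chain map
\[
\rho\colon W_E\to U,\qquad\rho(u;(y,j))=(-1)^{|u|}(u,y;y).
\]
In $\rho q(u,y;y)$ all the terms but the last are degenerate, so $\rho q=\Id$ on $U$. It now suffices to show that $\ker\rho$ is acyclic. This kernel has the basis
\[
A_{u,y,j}=(u,y;(y,j)),\qquad B_{u,y,j}=(u;(y,j))-(u;(y,j+1)),
\]
where $y\in E$, $j\in\Z$, and $(u,y)$ is non-degenerate. Filter it by the length of $u$. On the associated graded complex the differential is $A_{u,y,j}\mapsto\pm B_{u,y,j}\mapsto0$, which is acyclic.
\end{proof}

\begin{lem}\label{L:Retract}
Let $V$ be a shelf module with a free $\Pi$-action such that $g(a*v)=g(a)*g(v)$. Then there is an equivariant retraction
\[
\theta\colon L\otimes\oR(V)\to U\otimes\oR(V)
\]
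which commutes with the weighted differentials for all $\alpha,\beta$.
\end{lem}

\begin{proof}
Put $P=(\oR(V),\partial)$, and let $\varepsilon\colon P\to\Z$ be its augmentation. We first extend the map $\Id\otimes\varepsilon\colon U\otimes P\to U$ to an equivariant chain map $\kappa\colon L\otimes P\to U$.

The quotient $K=(L/U)\otimes P$ is a non-negatively graded complex of free $\Z\Pi$-modules, because $\Pi$ permutes its basis freely. Hence the sequence of complexes
\[
0\to\operatorname{Hom}_\Pi(K,U)\to\operatorname{Hom}_\Pi(L\otimes P,U)\to\operatorname{Hom}_\Pi(U\otimes P,U)\to0
\]
is exact. The cycle $\Id\otimes\varepsilon$ lifts to a cycle if and only if its image under the connecting map vanishes in $H_{-1}\operatorname{Hom}_\Pi(K,U)$. By Lemma~\ref{L:Quasi} and the freeness of $K$, the map $q$ identifies this group with $H_{-1}\operatorname{Hom}_\Pi(K,W)$. There the obstruction is zero, since $q|_U\otimes\varepsilon$ extends to $q\otimes\varepsilon$. So $\kappa$ exists.

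The formula $\Delta(w)=(\chi_w\otimes\chi_w)\Delta(\be^{\otimes k})$ defines an equivariant map $\Delta\colon\oR(V)\to P\otimes\oR(V)$; for spindles, compare \cite{CFLM}. Indeed, suppose that $y_j=y_{j+1}\in E$. By Lemma~\ref{L:Swap}, the terms keeping both letters in one factor vanish, and the others cancel in pairs. Restricting to faces as in Proposition~\ref{P:Bracket}(1), one sees that $\Delta$ carries $\partial^{(\alpha,\beta)}$ to the weighted differential.

Put $\theta=(\kappa\otimes\Id)(\Id\otimes\Delta)$. Since $\kappa$ commutes with $\alpha\partial$, this is a chain map for the weighted differentials. It is a retraction because $(\varepsilon\otimes\Id)\Delta=\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Since $M$ is solid, $M\times N$ is a left module via $a(m,n)=(ma^{-1},an)$. The bijection
\[
(m,x,n)\mapsto\bigl(x,(mx_1\cdots x_k,n)\bigr)
\]
identifies $C(M,X,N)$ with $C(\pt,X,M\times N)$, and respects faces and degenerate tuples. So we may assume that $M=\pt$.

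Put $V=\Pi\times N$ and
\[
a*(g,n)=(\lambda_{g(a)}\,g,\ g(a)\,n).
\]
By fact (1) of Section~\ref{S:Shelves}, $V$ is a left module over $(X,\sigma)$ via $y(g,n)=(\lambda_yg,yn)$. For $v=(g,n)$, $y=g(a)$ and $y'=g(b)$, one finds
\[
a*(b*v)=\lambda_{y'}(y)\,(y'v),\qquad(a\tr b)*(a*v)=\lambda_y(y\tr y')\,(yv).
\]
These agree by \eqref{E:Shelf}, so $V$ is a shelf module. The action $h(g,n)=(gh^{-1},n)$ satisfies the hypotheses of Lemma~\ref{L:Retract}.

Apply $\theta$ to each factor $L$ of $L[1]^{\otimes r}\otimes\oR(V)$ in turn, using the symmetry of the tensor product to bring that factor next to $\oR(V)$. This gives an equivariant chain retraction $\Theta$. By Proposition~\ref{P:Bracket},
\[
\Theta\psi\colon R(V)\to T(U[1])\otimes\oR(V)
\]
is an equivariant isomorphism of complexes, independent of $\alpha$ and $\beta$.

Now take $\Pi$-coinvariants. By facts (2) and (3), the map $(z;(g,n))\mapsto(g(z);n)$ identifies $R(V)_\Pi$ with $C(\pt,X,N)$ written in the coordinates $y=J(x)$, and matches the degenerate parts. Similarly,
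\[
u\otimes(z;(g,n))\mapsto g(u)\otimes(g(z);n)
\]
identifies the coinvariants of the target with $T(U[1])\otimes C^{\N}(\pt,X,N)$. The face $d_i^1$ replaces $g$ by $\lambda_{y_i}g$, which yields \eqref{E:Twisted}.
\end{proof}

\begin{rem}
The passage to $V$ is close to the description of biquandle cocycle invariants by shadow quandle cocycles, due to Ishikawa and Tanaka \cite{IT}.
\end{rem}

\begin{example}
Let $(X,\tr)$ be any shelf, with $\sigma=\sigma'$. Then all the $\lambda_a$ are trivial, and the theorem gives $C^{\D}\cong U[1]\otimes C$ for the differential $\partial$. For spindles, $U$ is the positive-degree part of the normalized complex, and this is the K\"unneth formula of \cite{PP}. Shelves in which only some elements are idempotent, such as the Laver tables, are covered by neither \cite{PP} nor \cite[Theorem 8.2]{LV}.
\end{example}

\begin{example}
For a cycle set one has $a\tr b=b$, so the differential of $U$ vanishes. Let $X_j$ be the set of words of length $j$ which are concatenations of blocks $(u,a,a)$, where $(u,a)$ has no equal neighbours. It is a left module via $\lambda$, and the theorem reads
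\[
H_n^{\D}(M,X,N)\cong\bigoplus\nolimits_{j\geqslant2}H_{n-j}^{\N}(M,X,X_j\times N).
\]
As a check, take $X=\Z/3$ and $\sigma(a,b)=(b+1,a-1)$, with trivial coefficients and the differential $\partial$. Then $X_2,X_3,X_4$ consist of $1,2,7$ free orbits of the shift $\tau\colon b\mapsto b+1$. With coefficients in one such orbit, the normalized complex is $\oR(\pt)\otimes\Z[\tau]/(\tau^3-1)$ with differential $(1-\tau)\partial^0$. As $\partial^0$ is acyclic, its Betti numbers are $1,3,6,\dots$ So $H_2^{\D},H_3^{\D},H_4^{\D}$ have ranks $1,5,19$, in agreement with \cite[Table 1]{WY}.
\end{example}

\section{Involutive and idempotent braidings}\label{S:Inv}

For two families of braidings, no non-degeneracy or solidity is needed.

\begin{thm}\label{T:Inv}
Let $(X,\sigma)$ be a braided set with $\sigma^2=\Id$ or $\sigma^2=\sigma$. Then $(C(M,X,N),\partial^{(\alpha,\beta)})$ splits for all modules $M,N$ and all $\alpha,\beta\in\Z$.
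\end{thm}

\begin{proof}
\emph{The involutive case.} On $\Z X^k$ consider the operators
\[
S^l=\sum\nolimits_i(-1)^{i-1}\sigma_1\cdots\sigma_{i-1},\qquad S^r=\sum\nolimits_i(-1)^{i-1}\sigma_{k-1}\cdots\sigma_i.
\]
It suffices to find endomorphisms $\eta$ of the groups $\Z X^k$ which kill degenerate words, are the identity modulo degenerate words, and satisfy
\begin{equation}\label{E:Eta}
S^l\eta=(\Id\otimes\eta)S^l,\qquad S^r\eta=(\eta\otimes\Id)S^r.
\end{equation}
Indeed, $\Id_M\otimes\eta\otimes\Id_N$ is then an idempotent chain map with kernel $C^{\D}$.

Start with the flip on an infinite alphabet $A$. Here $S^l=\sum_a a\otimes\partial_a$ and $S^r=\sum_a\partial_a\otimes a$, where $\partial_a$ is the odd derivation sending the letter $a$ to $1$ and the other letters to $0$. Following Litherland and Nelson \cite{LN}, put
\[
\widetilde\eta(w)=(w_1-w_2)\otimes\dots\otimes(w_k-w_{k+1}),\qquad w_{k+1}=0.
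\]
This map kills degenerate words and is the identity modulo them. It also commutes with $\partial_a$. This is clear for $k\leqslant1$, and by induction $(\partial_a\widetilde\eta-\widetilde\eta\partial_a)(w)$ equals
\[
-\partial_a(w_2)\,\bigl((w_2-w_3)+(w_1-w_2)-(w_1-w_3)\bigr)\otimes\widetilde\eta(w_3,\dots,w_k)=0.
\]
Let $\eta_0(w)$ be the part of $\widetilde\eta(w)$ consisting of rearrangements of $w$. Since $\partial_a$ is homogeneous for the grading by multisets of letters, $\eta_0$ has the same three properties. In particular it satisfies \eqref{E:Eta}.

For a general involutive $\sigma$, the symmetric group $S_k$ acts on $X^k$. Call $w\in A^k$ a \emph{pattern} of $x\in X^k$ if, for $i\ne j$, one has $w_i=w_j$ exactly when the transposition $(i\,j)$ fixes $x$. Patterns exist, since a subgroup containing $(i\,j)$ and $(j\,l)$ contains $(i\,l)$. They are unique up to renaming letters. The stabilizer of $w$ is generated by transpositions, so it fixes $x$. Thus $gw\mapsto gx$ is a well-defined equivariant map $p\colon S_kw\to S_kx$. Put $\eta(x)=p(\eta_0(w))$.

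Each $gw$ is a pattern of $gx$, and this remains true after deleting the first letter of both words, or the last letter of both. So $p$ preserves and reflects degeneracy. It also intertwines $\Id\otimes\eta_0$ with $\Id\otimes\eta$, and $\eta_0\otimes\Id$ with $\eta\otimes\Id$. Since $p$ commutes with $S^l$ and $S^r$, all the required properties pass from $\eta_0$ to $\eta$.

\emph{The idempotent case.} Here $C_k^{\D}=\sum_i\operatorname{Im}\sigma_i$. The operators $\Id-\sigma_i$ are idempotents satisfying the braid relations. Let $\eta$ be their product along a reduced word for the longest element of $S_k$; this is the quantum symmetrizer, cf.\ \cite{L2}. Such a word can be chosen to begin, or to end, with any given $i$. Hence $\sigma_i\eta=\eta\sigma_i=0$. Moreover $\Id-\eta$ takes values in $C_k^{\D}$. It follows that
\[
C_k=C_k^{\D}\oplus\bigcap\nolimits_i\ker\sigma_i .
\]
On the second summand all the faces except $d_1^l$ and $d_k^r$ vanish. These two intertwine the remaining $\sigma_i$, so the second summands form a subcomplex.
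\end{proof}

\section{Two counterexamples}\label{S:Counter}

In this section the differential is $\partial$. If $C$ splits, then $H(C^{\D})\to H(C)$ is injective. So to disprove a splitting it suffices to find a chain with degenerate boundary, and a cocycle of $C^{\D}$ which does not vanish on that boundary.

Let $Q_0=\{a,b,c\}$ be the set of transpositions in $S_3$, with the braiding $(x,y)\mapsto(xyx^{-1},x)$. This braiding is invertible and LND, and its fixed pairs are the $(x,x)$. For the word $(b,c,b)$, the letters exiting on the left are $b,a,c$, those exiting on the right are $b,c,b$, and the face $d_2^l$ is $(b,b)$.

\begin{pro}\label{P:Solid}
There are two-element modules $M,N$ over $Q_0$ for which $C(M,Q_0,N)$ does not split.
\end{pro}

\begin{proof}
Let $M=N=\{m_0,m_1\}$, where $a$ acts as the identity, and $b,c$ send everything to $m_0$. These are modules, since the bijective braiding fixes $(a,a)$. Put $\mu=m_1-m_0$. The elements $\mu\otimes x\otimes\mu$ span a direct summand of the pair $(C,C^{\D})$. In this summand, only the faces with exiting letter $a$ survive. So
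\[
\partial(b,c,b)=-(b,b).
\]
The boundary of a degenerate triple $(x,y,y)$ or $(y,y,x)$ is zero if $x\ne a$, and is a difference of two degenerate pairs if $x=a$. Hence the function equal to $1$ on all degenerate pairs is a cocycle, and it does not vanish on $(b,b)$.
\end{proof}

We now reproduce this obstruction with trivial coefficients. The letters will carry labels, and signed sums over the labels will kill the unwanted faces.

\begin{thm}\label{T:Counter}
There is a finite braided set $(X,\sigma)$, with $\sigma$ invertible and $\sigma(x,x)=(x,x)$ for all $x$, such that the map
\[
H_4(C^{\D}(\pt,X,\pt))\otimes\mathbb Q\to H_4(C(\pt,X,\pt))\otimes\mathbb Q
\]
is not injective.
\end{thm}

\begin{proof}
\emph{Step 1: the braided set.} Let $H=S_3\times\Z/2$. Let $t$ be the generator of $\Z/2$ and $z$ the identity of $H$. Put $Q=Q_0\cup\{t,z\}\subset H$, with the braiding $(q,q')\mapsto(qq'q^{-1},q)$. Define $\varphi\colon H\to\F_2$ by
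\[
\varphi(h)=1\iff\text{the $S_3$-component of $h$ is $a$ or a $3$-cycle}.
\]
Put $X=Q\times\F_2\times\operatorname{Fun}(H,\F_2)$, a set with $5\cdot2^{13}$ elements. Define
\[
\sigma\bigl((q,u,\xi),(q',u',\xi')\bigr)=\bigl((q'',u,\widetilde\xi),(q,u',\widetilde\xi')\bigr),\qquad q''=qq'q^{-1},
\]
where, with $\nu(h)=\varphi(hq)+\varphi(hq'')$,
\[
\widetilde\xi(h)=\xi(h)+\nu(h)u',\qquad\widetilde\xi'(hq'')=\xi'(hq)+\nu(h)u\qquad(h\in H).
\]
This map is bijective, and it fixes a pair exactly when $q=q'$.

Consider a word with consecutively numbered letters $(q_p,u_p,\xi_p)$. Choose elements $h_p\in H$ with $h_p=h_{p-1}q_p$, the initial one being arbitrary. Reading missing $u$'s as $0$, put
\begin{equation}\label{E:Inv}
I_p=\xi_p(h_{p-1})+(1+\varphi(h_{p-1}))\,u_{p-1}+\varphi(h_p)\,u_{p+1}.
\end{equation}
For a fixed initial element, every $\sigma_i$ preserves all the $u_p$ and all the $I_p$. A word is determined by its image in $Q^k$, the $u_p$, and the $I_p$ for all choices of the initial element. So the YBE for $X$ follows from that for $Q$. We write $q(x)\in Q^k$ for the image of $x\in X^k$.

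\emph{Step 2: cochains for $Q_0$.} Let
\[
G=\{(s,n)\in S_3\times\Z:\operatorname{sgn}s=(-1)^n\},
\]
and let $x\in Q_0$ act on it by right multiplication by $(x,1)$. A basis element $(g;x_1,\dots,x_k)$ of $C(G,Q_0,\pt)$ is regarded as a cube \emph{starting} at $g$ and \emph{ending} at $gx_1\cdots x_k$. Left faces keep the end, and right faces keep the start. Put $g_n=(a^n,n)$. Call $(s,n)$ \emph{low} if $n\leqslant0$ and $(s,n)\ne g_0$, and \emph{high} if $n\geqslant3$ and $(s,n)\ne g_3$.

We work with cochains of $C^{\D}(G,Q_0,\pt)$, and write $\delta$ for the coboundary. Let $\theta_0$ be the indicator of the degenerate squares starting at $g_0$ or $g_1$. The degenerate cubes from $g_0$ to $g_3$ are the $(g_0;a,y,y)$ and the $(g_0;y,y,a)$. Their boundaries have the form $(g_1;y,y)-(g_0;y',y')$, so $\delta\theta_0$ vanishes on them. Every cube in the support of $\delta\theta_0$ starts in $\{g_0,g_1\}$ or ends in $\{g_2,g_3\}$. Write $\delta\theta_0=\theta_1+\theta_2$, where $\theta_2$ is the part on the cubes starting in $\{g_0,g_1\}$. Put $\theta_3=\delta\theta_1=-\delta\theta_2$. These cochains have finite supports, restricted as follows:
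\[
\begin{array}{c|cccc}
&\theta_0&\theta_1&\theta_2&\theta_3\\\hline
\text{start}&g_0,g_1&\text{low}&g_0,g_1&\text{low}\\
\text{end}&g_2,g_3&g_2,g_3&\text{high}&\text{high}
\end{array}
\]
For the last column, note that a cube starts at a low point if one of its faces does, and ends at a high point if one of its faces does.

\emph{Step 3: a cocycle for $Q$.} Let $\Gamma=G\times\Z^2$, with $t$ and $z$ acting by adding $(1,0)$ and $(0,1)$. An element $\gamma=((s,n),i,j)$ has \emph{level} $n+i+j$, and image $\overline\gamma=(s,i\bmod2)$ in $H$. Call a cube of $C(\Gamma,Q,\pt)$ \emph{admissible} if
\begin{itemize}
\item its start $\gamma$ has level $<0$, or has level $0$ and $\varphi(\overline\gamma)=1$; and
\item its end $\gamma'$ has level $>3$, or has level $3$ and $\varphi(\overline{\gamma'})=0$.
\end{itemize}

Let $K$ be the cellular complex of the square grid with vertex set $\Z^2$. There is a chain map
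\[
C(\Gamma,Q,\pt)\to C(G,Q_0,\pt)\otimes K.
\]
It kills the words containing $t$ twice or $z$ twice. In the other words it moves $t$ and then $z$ to the end, with the sign of the permutation, and reads them as a cell of the grid. This is a chain map because $t$ and $z$ cross all letters by flips; for a word containing one of them twice, the faces removing these two letters cancel. The map preserves starts and ends, and sends degenerate chains into $C^{\D}(G,Q_0,\pt)\otimes K$.

In $K$, let $o$, $o_+$ and $o_-$ be the indicators of the origin, of the two edges starting there, and of the two edges ending there. Then $\delta o=o_--o_+$. The cochain $\omega=\delta o_+=\delta o_-$ takes values $\pm1$ on the squares starting at $(0,-1)$ and $(-1,0)$, and vanishes elsewhere. Put
\[
\vartheta=\theta_0\otimes\omega+\theta_1\otimes o_++\theta_2\otimes o_-+\theta_3\otimes o.
\]
Then
\[
\delta\vartheta=(\delta\theta_0-\theta_1-\theta_2)\otimes\omega+\theta_3\otimes(o_+-o_-+\delta o)=0.
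\]
We pull $\vartheta$ back to a $4$-cocycle of $C^{\D}(\Gamma,Q,\pt)$, and extend it by zero to non-degenerate cubes. Its support is finite. By the table of Step 2, this support consists of admissible cubes. Here one uses that a low point with $n=0$ has a $3$-cycle as its $S_3$-component, while a high point with $n=3$ has component $b$ or $c$.

\emph{Step 4: a cocycle for $X$.} Let $\gamma\in\Gamma$ have level $\ell$, and let $x\in X^k$ be such that $(\gamma;q(x))$ is admissible. Number the letters of $x$ by $\ell+1,\dots,\ell+k$, and take $h_\ell=\overline\gamma$. Positions $1,2,3$ occur, so we may set
\[
f(\gamma;x)=(-1)^{I_1+I_3}.
\]
In the non-admissible case put $f(\gamma;x)=0$. The function $f$ is invariant under the $\sigma_i$. Admissibility ensures that if $u_0$ or $u_4$ is missing, then its coefficient in \eqref{E:Inv} is zero. Hence, if a face of a cube is admissible, then so is the cube, and $f$ takes the same value on both. Put
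\[
F(x)=\sum\nolimits_{\gamma\in\Gamma}f(\gamma;x)\,\vartheta(\gamma;q(x)),\qquad x\in X^4.
\]
Letters act bijectively on $\Gamma$. So for a degenerate $x\in X^5$ one gets
\[
F(\partial x)=\sum\nolimits_\gamma f(\gamma;x)\,\vartheta\bigl(\partial(\gamma;q(x))\bigr)=0.
\]
Thus $F$ is a cocycle of $C^{\D}(\pt,X,\pt)$.

\emph{Step 5: a degenerate boundary.} Put $\gamma_0=(g_0,0,-1)$ and $\gamma_1=(g_1,0,-1)$, and consider
\[
\zeta=\sum\nolimits_{q(x)=(b,c,b,t,z)}f(\gamma_0;x)\,x.
\]
The letters here occupy positions $0,\dots,4$. To compute a face of $\zeta$, one first applies a product of the $\sigma_i$, which is bijective and preserves $f$. One then sums over the $2^{13}$ labels $(u,\xi)$ of the exiting letter.

For the five left faces, $h_0$ has $S_3$-component $b,a,c,1,1$ respectively. Except in the second case $\varphi(h_0)=0$, so $f$ changes sign with $u_0$, and the sum vanishes. For the five right faces, $h_3$ has component $ab,ac,ab,a,a$. In all cases $\varphi(h_3)=1$, so $f$ changes sign with $u_4$, and the sum vanishes again. Therefore
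\[
\partial\zeta=-2^{13}\sum\nolimits_{q(x)=(b,b,t,z)}f(\gamma_1;x)\,x,
\]
which is a degenerate chain.

Finally, $\vartheta(\gamma;b,b,t,z)$ is non-zero only for
\[
\gamma=\gamma_1,\quad(g_1,-1,0),\quad(g_0,0,-1),\quad(g_0,-1,0),
\]
where it equals $\pm1$. Change the value at $\overline{\gamma_1}$ of the function $\xi$ in the first letter of $x$. This reverses the sign of $f(\gamma_1;x)$. It does not affect $f(\gamma;x)$ for the other three $\gamma$: for $(g_1,-1,0)$ that function is evaluated at another point of $H$, and for the last two it is not used. So these three contribute zero to $F(\partial\zeta)$, and
\[
F(\partial\zeta)=\pm2^{13}\cdot2^{52}\ne0.\qedhere
\]
\end{proof}

\end{document}
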